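\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Gr}{{\sf Gr}}

\begin{document}

\title{Regular algebras of Gelfand--Kirillov dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin and Schelter asked whether the global dimension of a regular
algebra is equal to its Gelfand--Kirillov dimension. We prove that it is
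for every noetherian regular algebra of Gelfand--Kirillov dimension three
that has a non-zero element of degree one. No bound on the global
dimension is assumed. Hence the algebras classified by Artin, Tate and
Van den Bergh are the only noetherian regular algebras, generated in
degree one, that grow like a polynomial ring in three variables. The
proof rests on a result about an arbitrary finitely presented connected
graded algebra: a non-zero module that is bounded below and has bounded
Hilbert function has depth at most one.
\end{abstract}

\maketitle

\section{Introduction}

In the terminology of Artin and Schelter \cite{AS}, a connected graded
algebra $A=k\oplus A_1\oplus A_2\oplus\cdots$ over a field $k$ is
{\sf regular} if it has finite global dimension $d$ and finite
Gelfand--Kirillov dimension, and
$$
\Ext^i_A(k,A)\cong
\begin{cases} k(\ell) & \text{if } i=d,\\ 0 & \text{if } i\ne d,\end{cases}
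$$
for some integer $\ell$. The commutative regular algebras are the
polynomial rings, and for these $\gldim A=\GK A$.

Whether this equality holds for all regular algebras is one of the
questions that go back to \cite{AS}; see the survey \cite{R}. It is open
even for noetherian algebras generated in degree one. Equality is known
when $d\le 3$ \cite{AS,Ste}, and when $d=4$ and $A$ is noetherian and
generated in degree one \cite[Corollary 1.5]{LPWZ}. For noetherian $A$ it
is also known when $A$ satisfies a polynomial identity \cite{StZ} or, more
generally, has enough normal elements \cite{Z}.

Here we fix the growth and leave the global dimension arbitrary. The case
$\GK A\le 2$ is known; it can be handled with the structure theory of
Artin and Stafford \cite{ASt} (see \cite[Section 1]{LPWZ}). We treat the
next case, $\GK A=3$, in which $A$ is the homogeneous coordinate ring of a
non-commutative projective surface. No comparable structure theory is
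available there. Our principal results are Theorems \ref{thm.bounded},
\ref{thm.depth} and \ref{thm.regular}.

Theorem \ref{thm.regular} says that a noetherian regular algebra with
$\GK A=3$ and $A_1\ne 0$ has global dimension three. In particular, this
answers the question in GK-dimension three for noetherian algebras
generated in degree one. The classification of Artin, Schelter, Tate and
Van den Bergh \cite{AS,ATV1}, which starts from the hypothesis
$\gldim A=3$, is therefore also the classification of the noetherian
regular algebras generated in degree one with $\GK A=3$. Another
consequence is that $\GK A\ge 4$ whenever $\gldim A\ge 4$. That
inequality has been taken as a hypothesis in work on dimension five, for
instance in \cite{ZL}.

The Gorenstein condition enters only at the last step. Theorem
\ref{thm.depth} shows that if $A$ is noetherian of finite global
dimension, $\GK A\le 3$, and $A_1\ne0$, then $\depth A\le \GK A$.

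Over a commutative ring one proves that depth is at most dimension by
repeatedly factoring out a regular element. In a non-commutative ring the
first step gives a module $A/xA$, but there is no evident way to take a
second step or a third. We get the second step from Hopf's lemma on
bilinear maps, which produces an embedding of a shift of some $A/yA$ in
$A/xA$. The third step is replaced by Theorem \ref{thm.bounded}, which
says that a module with bounded Hilbert function has depth at most one.
That theorem needs only that $A$ is finitely presented.

Our use of Hilbert series and multiplicities follows \cite{ATV2} and
\cite{SZ}. The proof of Theorem \ref{thm.bounded} views finitely many
consecutive components of a module as a point of a variety. This device
comes from the study of point modules in \cite{ATV1}, and related
finiteness arguments for modules of linear growth appear in \cite{P}.

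Example \ref{eg.numerical} gives, for every odd $d\ge5$, a possible shape
for the minimal resolution of $k$ that is self-dual, has length $d$, and
predicts the Hilbert series of a commutative Gorenstein domain of
dimension three. Thus Theorem \ref{thm.regular} cannot be read off from
the Hilbert series.

We do not answer the question of Artin and Schelter in general. Our method
does not apply when $\GK A\ge4$, or when $\GK A=3$ and $A_1=0$.

\section{Definitions and preliminaries}
\label{sect.defns}

In all that follows $k$ is a field, $A$ is a finitely generated connected
graded $k$-algebra, and $\fm=A_{\ge1}$. The trivial module $A/\fm$ is
denoted by $k$. Modules are graded right modules unless we say otherwise,
and {\sf noetherian} means left and right noetherian. The shift $M(n)$ has
components $M(n)_j=M_{n+j}$. We write $\Hom_{\Gr}$ for the homomorphisms
of degree zero, while $\Hom_A$ and $\Ext^i_A$ denote the sums over all
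degrees. A module $M$ is {\sf bounded below} if $M_n=0$ for $n\ll0$. Its
{\sf Hilbert function} is $n\mapsto\dim_kM_n$, and its {\sf Hilbert
series} is $H_M(t)=\sum_n(\dim_kM_n)t^n$.

The algebra $A$ is finitely presented if and only if the first three terms
$F_2\to F_1\to F_0=A$ in the minimal free resolution of $k$, on either
side, are finitely generated. This holds if $A$ is noetherian. It also
holds if $A$ is regular \cite[Proposition 3.1]{SZ}.

The {\sf depth} of $M$ is
$$
\depth M:=\inf\{i \mid \Ext^i_A(k,M)\ne0\}.
$$
A regular algebra has $\depth A=\gldim A$. If $0\to L\to M\to N\to0$ is
exact, the long exact sequence for $\Ext_A(k,-)$ gives
\begin{equation}
\label{eq.depth}
\depth N\ge\min\{\depth M,\ \depth L-1\}.
\end{equation}

\medskip
{\bf Hilbert series.}
We recall some standard facts from \cite[Section 2]{ATV2} and
\cite[Section 2]{SZ}. Suppose that $A$ is noetherian of finite global
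dimension, and that $g=\GK A$ is finite. Every finitely generated module
$M$ has a finite resolution by finitely generated free modules. Hence
$$
H_A(t)=\frac1{p(t)}\qquad\text{and}\qquad H_M(t)=\frac{q_M(t)}{p(t)}
$$
with $p\in\ZZ[t]$ and $q_M\in\ZZ[t,t^{-1}]$. The zeros of $p$ are roots of
unity. If $M\ne0$, then $\GK M$ is the order of the pole of $H_M$ at
$t=1$, so
\begin{equation}
\label{eq.gk}
\GK M=g-\ord_{t=1}q_M .
\end{equation}
We set $\GK 0=-\infty$. The Hilbert function of $M$ is eventually given by
a polynomial on each residue class modulo some integer. Since it is
non-negative, it is bounded if and only if $\GK M\le1$.

The {\sf rank} of $M$ is $\rho(M):=q_M(1)$. If $\rho(M)=0$, the
{\sf multiplicity} of $M$ is $e(M):=-q_M'(1)$. These are integers, they
are additive on short exact sequences, and they are unchanged by shifts.
They are non-negative because $q_M(t)=H_M(t)/H_A(t)\ge0$ for $0<t<1$. By
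(\ref{eq.gk}),
$$
\rho(M)=0\iff\GK M\le g-1,\qquad\quad
\rho(M)=e(M)=0\iff\GK M\le g-2 .
$$

\medskip
{\bf Hopf's lemma.}
We need the following classical fact.

\begin{lemma}
\label{lem.hopf}
Let $\mu:U\otimes V\to W$ be a linear map, where $U$, $V$ and $W$ are
finite dimensional and $U$ and $V$ are non-zero. Suppose that
$$
\dim W\le\dim U+\dim V-2 .
$$
Then, after a finite extension of $k$, there are non-zero $u\in U$ and
$v\in V$ such that $\mu(u\otimes v)=0$.
\end{lemma}

\begin{proof}
The Segre variety $\PP(U)\times\PP(V)\subset\PP(U\otimes V)$ has dimension
$\dim U+\dim V-2$. It therefore meets the common zero locus of any
$\dim W$ linear forms.
\end{proof}

\section{Modules with bounded Hilbert function}
\label{sect.bounded}

In this section $A$ is finitely presented. It need not be noetherian, and
no assumption is made about its growth.

\begin{theorem}
\label{thm.bounded}
Let $A$ be a finitely presented connected graded algebra. Let $M$ be a
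non-zero module that is bounded below and has bounded Hilbert function.
Then $\depth M\le1$.
\end{theorem}

The modules of depth at least two are those that can be recovered from
their tails, in the sense of \cite{AZ}. We will see that finitely many
consecutive components are enough to recover all the earlier ones. This
depends on the next lemma.

For $m\ge1$ define $L_m:=A_{\ge m}(m)$.

\begin{lemma}
\label{lem.presentation}
There is an integer $w\ge1$, independent of $m$, such that each $L_m$ has
a finite presentation
\begin{equation}
\label{eq.pres}
\bigoplus_j A(-b_j)\longrightarrow\bigoplus_i A(-a_i)\longrightarrow
L_m\longrightarrow0
\end{equation}
in which $0\le a_i,b_j\le w$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of the left module $k$.
Choose $w\ge1$ so that $F_1$ and $F_2$ are generated in degrees $\le w$.
Put $T=A/A_{\ge m}$. For $r=0,1$ we have
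$$
\Tor_r^A(A_{\ge m},k)\cong\Tor^A_{r+1}(T,k),
$$
and this is a subquotient of $T\otimes_AF_{r+1}$. That space is finite
dimensional and vanishes in degrees $>m+w$. Hence $\Tor_0^A(L_m,k)$ and
$\Tor_1^A(L_m,k)$ are finite dimensional and concentrated in degrees
$0,\dots,w$. The minimal presentation of $L_m$ therefore has the required
form.
\end{proof}

{\bf Proof of Theorem \ref{thm.bounded}.}
Suppose that $\depth M\ge2$. After a shift we may assume that $M_0\ne0$
and $M_j=0$ for $j<0$.

By induction on length, $\Hom_A(T,M)=\Ext^1_A(T,M)=0$ for every finite
dimensional module $T$. Taking $T=A/A_{\ge m}$, we see that the
restriction map $\Hom_A(A,M)\to\Hom_A(A_{\ge m},M)$ is bijective. Thus
\begin{equation}
\label{eq.recover}
\Hom_{\Gr}(L_m,M(n))\cong M_{n-m}
\end{equation}
for all $m\ge1$ and all $n\in\ZZ$.

Fix a presentation (\ref{eq.pres}) for each $m$, and let
$\theta_{ij}\in A_{b_j-a_i}$ be the entries of its matrix. The left-hand
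side of (\ref{eq.recover}) is the kernel of the map
\begin{equation}
\label{eq.theta}
\bigoplus_iM_{n+a_i}\longrightarrow\bigoplus_jM_{n+b_j},\qquad
(\xi_i)_i\longmapsto\Bigl(\sum_i\xi_i\theta_{ij}\Bigr)_j .
\end{equation}

\underline{Claim:} $M_{r-w}\oplus\cdots\oplus M_r\ne0$ if and only if
$r\ge0$.

\underline{Proof:} This is clear for $r\le w$. Suppose that $r>w$ and that
the sum is zero, and take $m=n=r-w$. Then the source of (\ref{eq.theta})
is zero, so (\ref{eq.recover}) gives $M_0=0$. This contradiction proves
the Claim.

Because the Hilbert function of $M$ is bounded, there are integers
$d_0,\dots,d_w$ and an infinite set $S$ of positive integers such that
$$
\dim_kM_{n+a}=d_a\qquad\text{for all } n\in S\text{ and }0\le a\le w .
$$
Consider the finite dimensional vector space
$$
V:=\bigoplus_{0\le a\le b\le w}\Hom_k(k^{d_a}\otimes A_{b-a},\,k^{d_b})
$$
with its Zariski topology. For each $n\in S$ choose bases of
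$M_n,\dots,M_{n+w}$. The action of $A$ on these components then determines
a point $v_n\in V$.

For $m\ge1$ and any $v\in V$, the presentation of $L_m$ gives a linear map
$$
\Theta_m(v):\bigoplus_ik^{d_{a_i}}\longrightarrow\bigoplus_jk^{d_{b_j}},
\qquad
(\xi_i)_i\longmapsto\Bigl(\sum_iv(\xi_i\otimes\theta_{ij})\Bigr)_j ,
$$
where terms with $b_j<a_i$ are zero. Its matrix entries are linear
functions of $v$, so
$$
Z_m:=\{v\in V\mid\Theta_m(v)\text{ is not injective}\}
$$
is closed. The map $\Theta_m(v_n)$ is (\ref{eq.theta}). Hence, by
(\ref{eq.recover}), $v_n\in Z_m$ if and only if $M_{n-m}\ne0$.

Put $Y_m:=Z_m\cup\cdots\cup Z_{m+w}$. By the Claim, $v_n\in Y_m$ if and
only if $m\le n$. Therefore
$$
v_n\in Y_1\cap\cdots\cap Y_n\qquad\text{and}\qquad v_n\notin Y_{n+1}
$$
for every $n\in S$. It follows that the descending chain of closed sets
$$
Y_1\supset Y_1\cap Y_2\supset Y_1\cap Y_2\cap Y_3\supset\cdots
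$$
does not stabilize. This is impossible because $V$ is a noetherian
topological space.
\hfill$\square$

\begin{corollary}
\label{cor.pure}
Let $A$ be noetherian, and let $M$ be a finitely generated module with
$\depth M\ge2$. Then no non-zero submodule of $M$ has bounded Hilbert
function.
\end{corollary}

\begin{proof}
Since $M$ is noetherian, it has a largest submodule $X$ with bounded
Hilbert function. Then $\Hom_A(k,M/X)=0$. The exact sequence
$$
\Hom_A(k,M/X)\to\Ext^1_A(k,X)\to\Ext^1_A(k,M)
$$
shows that $\Ext^1_A(k,X)=0$, and $\Hom_A(k,X)=0$ because $X\subset M$.
Hence $X=0$ by Theorem \ref{thm.bounded}.
\end{proof}

\begin{corollary}
\label{cor.pdim}
Let $A$ be a regular algebra of global dimension $d$, not necessarily
noetherian. If $M$ is non-zero, bounded below, and has bounded Hilbert
function, then $\pdim M\ge d-1$. In particular, this holds for every point
module.
\end{corollary}

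\begin{proof}
The dual of the minimal resolution of the right module $k$ is a free
resolution of the left module $k(\ell)$. Hence
$\Ext^i_A(k,M)\cong\Tor^A_{d-i}(M,k)(\ell)$. By Theorem \ref{thm.bounded}
this is non-zero for $i=0$ or $i=1$.
\end{proof}

\section{Algebras of GK-dimension at most three}
\label{sect.three}

In this section $A$ is noetherian and has finite global dimension. We do
not assume the Gorenstein condition.

\begin{theorem}
\label{thm.depth}
Let $A$ be a noetherian connected graded algebra of finite global
dimension. Suppose either that $\GK A\le2$, or that $\GK A=3$ and
$A_1\ne0$. Then
$$
\depth A\le\GK A .
$$
\end{theorem}

We first show that a counterexample of GK-dimension three would be a
domain. This uses a graded form of prime avoidance. An element is
{\sf regular modulo} $P$ if its image in $A/P$ is neither a left nor a
right zero-divisor.

\begin{lemma}
\label{lem.avoid}
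Suppose that $k$ is infinite. Let $P_1,\dots,P_s$ be graded prime ideals
of $A$, none equal to $\fm$. Then some homogeneous element of $\fm$ is
regular modulo every $P_i$.
\end{lemma}

\begin{proof}
We argue by induction on $s$. We may assume that the $P_i$ are distinct
and that $P_s$ is minimal among them. Then
$I=\fm\cap P_1\cap\cdots\cap P_{s-1}$ is not contained in $P_s$. A
non-zero graded ideal in a prime noetherian $\ZZ$-graded ring contains a
homogeneous regular element \cite{GS}. Hence there is a homogeneous
$b\in I$ that is regular modulo $P_s$. This settles the case $s=1$.

If $s>1$, let $c\in\fm$ be homogeneous and regular modulo
$P_1,\dots,P_{s-1}$. Replacing $b$ and $c$ by powers, we may assume that
they have the same degree. For every $\lambda\in k$ the element
$c+\lambda b$ is regular modulo $P_1,\dots,P_{s-1}$. In the simple
artinian quotient ring $Q$ of $A/P_s$ we have
$c+\lambda b=b(b^{-1}c+\lambda)$. The right annihilators of the elements
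$b^{-1}c+\lambda$, for distinct $\lambda$, are independent right ideals of
$Q$, so only finitely many of them are non-zero. For any other $\lambda$,
the element $c+\lambda b$ is a unit in $Q$.
\end{proof}

\begin{proposition}
\label{prop.domain}
Suppose that $k$ is infinite, $\GK A=3$, and $\depth A\ge3$. Then $A$ is a
domain.
\end{proposition}

\begin{proof}
Let $N$ be the largest graded right ideal with $\GK N\le2$. It is a
two-sided ideal, because for homogeneous $a$ the right ideal $aN$ is a
quotient of a shift of $N$. The module $A/N$ has rank one, and all its
non-zero submodules have positive rank. If $a\notin N$ is homogeneous,
left multiplication by $a$ on $A/N$ has non-zero image. Its kernel then
has rank zero, so it is zero. Thus $A/N$ is a domain, and $N$ is a graded
prime ideal different from $\fm$.

Suppose that $N\ne0$. By Corollary \ref{cor.pure}, $\GK N=2$.

\underline{Claim:} There are graded ideals
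$0=N_0\subset N_1\subset\cdots\subset N_s=N$ and graded primes
$P_i\ne\fm$ such that every homogeneous element that is regular modulo
$P_i$ acts injectively on the left on $N_i/N_{i-1}$.

\underline{Proof:} We take a left affiliated series, as in
\cite[Chapter 8]{GW}. Suppose that $N_{i-1}\ne N$ has been constructed,
and that $B=N/N_{i-1}$ has no non-zero finite dimensional right submodule.
This holds for $i=1$ because $\depth A>0$. Let $P_i$ be maximal among the
left annihilators of non-zero graded sub-bimodules of $B$. It is a graded
prime ideal. Define $N_i$ by
$$
N_i/N_{i-1}=B':=\{b\in B\mid P_ib=0\}.
$$
Since $B'$ is infinite dimensional and finitely generated on the left,
$P_i\ne\fm$.

By Goldie's theorem, the elements of $B'$ that are killed by some regular
element of $A/P_i$ form a sub-bimodule $T$. It is finitely generated on
the right, so a single regular element kills all of $T$. If $T$ contained
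a non-zero homogeneous element $b$, the left annihilator of $AbA$ would be
strictly larger than $P_i$, contrary to the choice of $P_i$. Hence every
homogeneous element that is regular modulo $P_i$ acts injectively on $B'$.

Finally, let $z_1,\dots,z_r$ be homogeneous generators of $P_i$ as a left
ideal. The map $b\mapsto(z_1b,\dots,z_rb)$ embeds the right module
$B/B'=N/N_i$ in a direct sum of shifts of $B$. So $N/N_i$ has no non-zero
finite dimensional right submodule, and the construction can be continued.
It stops because $A$ is noetherian. This proves the Claim.

By Lemma \ref{lem.avoid} there is a homogeneous $c\in\fm$ that is regular
modulo each of $N,P_1,\dots,P_s$. Left multiplication by $c$ is injective
on $N$ and on $A/N$, and hence on $A$. By the snake lemma, $N/cN$ embeds
in $A/cA$. The Hilbert series of $N/cN$ is $(1-t^{\deg c})H_N(t)$, so
$\GK N/cN=1$. But $\depth A/cA\ge2$ by (\ref{eq.depth}). This contradicts
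Corollary \ref{cor.pure}, so $N=0$.
\end{proof}

The next lemma finds a degree in which Hopf's lemma applies.

\begin{lemma}
\label{lem.degree}
Suppose that $A$ is a domain and $\GK A=3$. Let $0\ne x\in A_1$, and put
$c_n=\dim_k(A/xA)_n$. Then there is an integer $n\ge1$ such that
$$
c_n>0\qquad\text{and}\qquad c_{n+1}\le c_n+\dim_kA_1-2 .
$$
\end{lemma}

\begin{proof}
Put $r_n=c_n-c_{n-1}$. Then
$$
\sum_{n\ge0}r_nt^n=\frac{(1-t)^2}{p(t)},
$$
and $r_1=\dim_kA_1-2$. We must find $n\ge1$ with $c_n>0$ and
$r_{n+1}\le r_1$.

Since $p$ vanishes to order three at $t=1$, this rational function has
negative degree and a simple pole at $t=1$. Expanding it in partial
fractions gives
$$
r_n=\delta+\sum_\zeta f_\zeta(n)\zeta^n\qquad\text{for all }n\ge0 .
$$
Here $\delta=\lim_{t\to1^-}(1-t)^3H_A(t)>0$, the sum is over finitely many
roots of unity $\zeta\ne1$, and the $f_\zeta$ are polynomials. Choose
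$h\ge1$ such that $\zeta^h=1$ for all these $\zeta$.

If every $f_\zeta$ is constant, then the sequence $(r_n)_{n\ge0}$ has
period $h$. Hence $r_{h+1}=r_1$ and $c_h=1+h\delta>0$, and we take $n=h$.

Otherwise, let $s\ge1$ be the largest degree of an $f_\zeta$. Then
$r_n=\alpha(n)n^s+O(n^{s-1})$, where $\alpha$ is a non-zero real function
of period $h$ whose sum over a period is zero. So $\alpha$ is negative on
some residue class, and $r_n\to-\infty$ along that class. Choose $n\ge1$
with $r_{n+1}<\min\{0,r_1\}$. Then $c_n=c_{n+1}-r_{n+1}>0$.
\end{proof}

{\bf Proof of Theorem \ref{thm.depth}.}
If $\GK A=0$, then $A$ is finite dimensional and $\depth A=0$. If
$\GK A=1$, apply Theorem \ref{thm.bounded} to $M=A$.

Suppose that $\GK A=2$ and $\depth A\ge3$. By Corollary \ref{cor.pure},
every non-zero graded right ideal has positive rank. Let $a\in\fm$ be
non-zero and homogeneous. Then $aA$ has rank one, so the right annihilator
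of $a$ has rank zero and is therefore zero. Hence $\GK A/aA=1$, and
$\depth A/aA\ge2$ by (\ref{eq.depth}). This contradicts Theorem
\ref{thm.bounded}.

Now suppose that $\GK A=3$, $A_1\ne0$, and $\depth A\ge4$. These
conditions, and the finiteness of the global dimension, are preserved by
extensions of $k$. The noetherian property is preserved by finite
extensions. It is also preserved by the extension $k(z)$, because
$A\otimes k(z)$ is a central localization of $A[z]$. We may therefore
assume that $k$ is infinite, and we are free to make finite extensions of
$k$. By Proposition \ref{prop.domain}, $A$ is a domain and remains one
after any such extension.

Choose $0\ne x\in A_1$ and put $C=A/xA$. Let $n$ be as in Lemma
\ref{lem.degree}, and apply Lemma \ref{lem.hopf} to the multiplication map
$C_n\otimes A_1\to C_{n+1}$. After a finite extension of $k$, we obtain
non-zero elements $u\in C_n$ and $y\in A_1$ such that $uy=0$. Put
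$C'=(A/yA)(-n)$. There is then a non-zero homomorphism of degree zero
$$
f:C'\longrightarrow C,\qquad a+yA\longmapsto ua .
$$

Since $A$ is a domain, $q_C=1-t$ and $q_{C'}=t^n(1-t)$. So $C$ and $C'$
have rank zero and multiplicity one. By (\ref{eq.depth}), both have depth
at least three. By Corollary \ref{cor.pure}, every non-zero submodule of
$C$ or $C'$ has GK-dimension two, and hence positive multiplicity. In
particular $e(\operatorname{im}f)\ge1$. Since $e(C')=1$, it follows that
$e(\ker f)=0$, and therefore $\ker f=0$.

We now have an exact sequence
$$
0\longrightarrow C'\longrightarrow C\longrightarrow X\longrightarrow0
$$
in which $q_X=(1-t)(1-t^n)$. By (\ref{eq.gk}), $\GK X=1$, so $X$ is
non-zero and has bounded Hilbert function. By (\ref{eq.depth}),
$\depth X\ge2$. This contradicts Theorem \ref{thm.bounded}.
\hfill$\square$

\medskip
{\bf Remarks. 1.}
The essential use of the hypothesis $A_1\ne0$ is in showing that $f$ is
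injective. If $\deg y>1$, then $A/yA$ has multiplicity greater than one,
and additivity no longer forces the kernel to be zero.

{\bf 2.}
Depth and GK-dimension can differ for noetherian algebras of finite global
dimension. The algebras of Rogalski and Sierra \cite{RS} have global
dimension four, GK-dimension four, and depth two.

\section{Regular algebras and an example}
\label{sect.regular}

Let $A$ be a regular algebra of global dimension $d$. The minimal
resolution of $k$ ends with $A(-\ell)$, and the Gorenstein condition makes
its graded Betti numbers symmetric. In particular,
\begin{equation}
\label{eq.symmetry}
t^\ell p(t^{-1})=(-1)^dp(t).
\end{equation}
Comparing leading terms at $t=1$ shows that $\GK A\equiv d\pmod 2$.

\begin{theorem}
\label{thm.regular}
Let $A$ be a noetherian regular algebra. Suppose either that $\GK A\le2$,
or that $\GK A=3$ and $A_1\ne0$. Then
$$
\gldim A=\GK A .
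$$
\end{theorem}

\begin{proof}
Put $d=\gldim A$ and $g=\GK A$. Since $\depth A=d$, Theorem
\ref{thm.depth} gives $d\le g\le3$. If $d=3$ we are done. For $d=0,1,2$
the polynomial $p(t)$ is, respectively,
$$
1,\qquad 1-t^\ell,\qquad 1-\sum_it^{a_i}+t^\ell\quad(0<a_i<\ell).
$$
By Descartes' rule of signs it vanishes at $t=1$ to order at most $d$.
Hence $g\le d$.
\end{proof}

\begin{corollary}
\label{cor.lower}
Let $A$ be a noetherian regular algebra with $A_1\ne0$, and put
$d=\gldim A$.
\begin{enumerate}
\item If $d\ge4$, then $\GK A\ge4$.
\item If $d\ge5$ is odd, then $\GK A\ge5$.
\item If $d\le5$, then $\GK A\ge d$.
\end{enumerate}
\end{corollary}

\begin{proof}
The GK-dimension is an integer, so (1) follows from the theorem. Part (2)
follows from (1) and the congruence $\GK A\equiv d\pmod2$. Part (3)
follows from the theorem when $d\le3$, and from (1) and (2) otherwise.
\end{proof}

\begin{corollary}
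\label{cor.classification}
Let $A$ be a noetherian regular algebra, generated in degree one, with
$\GK A=3$. Then $A$ has either three generators and three quadratic
relations, or two generators and two cubic relations. It is a domain, and
it is Auslander regular and Cohen--Macaulay.
\end{corollary}

\begin{proof}
By the theorem, $\gldim A=3$. For regular algebras of global dimension
three generated in degree one, the description of the generators and
relations is in \cite{AS}, and the other properties are proved in
\cite{ATV2} and \cite{Lev}.
\end{proof}

We finish with some resolutions that are excluded by Theorem
\ref{thm.regular} but not by their Hilbert series.

\begin{example}
\label{eg.numerical}
{\rm
Let $m\ge3$ be odd, put $d=m+2$, and define
$$
p(t)=(1-t)^3(1-t+t^2-\cdots+t^{m-1}).
$$
Then $p(t)=\sum_{i=0}^d(-1)^i\beta_it^i$, where
$$
(\beta_0,\dots,\beta_d)=(1,4,7,8,\dots,8,7,4,1)
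$$
and the entry $8$ occurs $m-3$ times. The zeros of $p$ are roots of unity,
and (\ref{eq.symmetry}) holds with $\ell=d$. Moreover,
$$
\frac1{p(t)}=\frac{(1-t^2)(1-t^m)}{(1-t)^4(1-t^{2m})} .
$$
This is the Hilbert series of $R[z]$, where $R$ is the homogeneous
coordinate ring of a smooth complete intersection of type $(2,m)$ in
$\PP^3$ and $\deg z=2m$. Thus $1/p(t)$ is the Hilbert series of a
noetherian Gorenstein domain of dimension three.

A regular algebra whose trivial module has a minimal resolution
$$
0\to A(-d)\to A(-d+1)^4\to\cdots\to A(-2)^7\to A(-1)^4\to A\to k\to0
$$
with Betti numbers $\beta_i$ would have this Hilbert series. It would
therefore have GK-dimension three and global dimension $d\ge5$. By Theorem
\ref{thm.regular}, no such algebra is noetherian.
}
\end{example}

\end{document}
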